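\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\Con}{\mathcal C}
\newcommand{\I}{\mathcal I}
\newcommand{\Ha}{\mathcal H}
\newcommand{\Lie}{\mathcal L}
\newcommand{\SC}{\mathcal S}
\newcommand{\Sc}{\mathscr S}
\newcommand{\T}{\mathcal T}
\newcommand{\D}{\mathbf D}
\newcommand{\LL}{\mathbf L}
\newcommand{\PO}{\mathbf P}
\newcommand{\QC}{\mathbf Q}
\newcommand{\J}{\mathsf J}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\grad}{grad}
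\DeclareMathOperator{\dv}{div}

\title[Residue families of all orders]
{Residue families of all orders and singular Yamabe problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Juhl and {\O}rsted proved that the residue families of order $N\le n$ of a
manifold with boundary $M^n$ are compositions of Laplace-Robin operators if the
defining function approximately solves the singular Yamabe problem. We prove a
product formula for all orders, without the Yamabe condition, and for smooth data
in every codimension. In codimension one, it covers the exact singular Yamabe
metric with its logarithmic terms. We determine the exact orders of the resulting
multiple poles and show that their leading coefficients are natural conformally
covariant families. We also continue the scattering operator of that metric past
the obstruction. Its poles have unbounded order unless the obstruction vanishes.
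Conversely, we show that the original identity of order $N$ is equivalent to the
Yamabe condition to that order, and that for $N>n$ no choice of smooth defining
functions yields a natural conformally covariant residue family, in any dimension
$n\ge2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Many conformally covariant differential operators on a manifold can be read off from
the eigenfunctions of a complete metric in one more dimension. For the
GJMS-operators and Poincar\'e-Einstein metrics, this is a theorem of Graham and
Zworski \cite{GZ}. Juhl's residue families \cite{J} come from the same
eigenfunctions. They map functions on the larger manifold to functions on its
boundary, and in the flat case they are the conformal symmetry breaking differential
operators. Gover and Waldron \cite{GW1,GW2} developed a second approach, in which
one composes degenerate second-order operators and replaces the Einstein condition by
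the singular Yamabe equation. The two approaches were identified by Clerc \cite{C} in
the flat case, in \cite{JO1} for Poincar\'e-Einstein metrics, and by Juhl and
{\O}rsted \cite{JO} for general hypersurfaces. We start by recalling the last result.

Let $(X^{n+1},g)$, $n\ge2$, be compact with boundary $\iota:M\hookrightarrow X$. Let
$h=\iota^*g$, and let $r$ be the distance to $M$. For a defining function $\sigma$,
we set
\[
 g_+=\sigma^{-2}g,\quad 2n\J=\scal(g),\quad (n+1)\rho=-\Delta_g\sigma-\sigma\J,
 \quad \SC=|d\sigma|_g^2+2\sigma\rho .
\]
Then $\scal(g_+)=-n(n+1)\SC$, and the singular Yamabe equation is $\SC=1$. The
Laplace-Robin operator and its iterates are
\begin{gather*}
 L(\lambda)=(n+2\lambda-1)(\nabla_{\grad\sigma}+\lambda\rho)-\sigma(\Delta_g+\lambda\J),\\
 L_N(\lambda)=L(\lambda-N+1)\circ\dots\circ L(\lambda).
\end{gather*}
The main result \cite[Theorem 1]{JO} states that the residue family of order $N$
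satisfies
\begin{equation}\label{old}
 \D_N^{res}(g,\sigma;\lambda)=\iota^*L_N(\lambda)
\end{equation}
if $N\le n$, $\sigma$ is smooth and $\SC=1+O(r^{n+1})$. For such $\sigma$, the
function $\B_n=\iota^*(r^{-n-1}(\SC-1))$ is the singular Yamabe obstruction. If it
does not vanish, the exact solution of $\SC=1$ contains logarithms. For that reason,
Chang, McKeown and Yang \cite{CMY} restrict their scattering theory of the exact
solution to a strip which again contains only the orders $N\le n$.

We treat all orders, and we treat smooth and logarithmic defining functions together.
Let $q\in\{2,3,\dots,\infty\}$ and $k_j=\lfloor j/q\rfloor$. A function $\sigma$,
smooth and positive in the interior, is a \emph{defining function of type $q$} if
$\sigma/r$ has an asymptotic expansion in powers of $r$ and $r^q\log r$ with leading
term $1$. Type $\infty$ means that $\sigma$ is smooth and $|d\sigma|_g=1$ on $M$,
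which is the generality in which residue families are defined in \cite{JO}. The exact
singular Yamabe solution is of type $n+1$.

Let $u=r^\mu(f+\cdots)$ be a formal solution of $\Delta_{g_+}u+\mu(n-\mu)u=0$, and
let $\psi\in C^\infty(X)$. The integral $\int_X\sigma^zu\psi\,dvol_g$ is meromorphic
in $z$. At $z=-\mu-1-N+\varepsilon$, its principal part in $\varepsilon$ has the form
\begin{equation}\label{pp}
 \sum_{l=0}^{k_N}\varepsilon^{-l-1}\int_Mf\,\delta_{N,l}(\mu)(\psi)\,dvol_h
\end{equation}
with differential operators $\delta_{N,l}(\mu):C^\infty(X)\to C^\infty(M)$. We define
the residue family by the leading coefficient:
\begin{gather*}
 \D_N^{res}(g,\sigma;\lambda)=a_N(\lambda)\,\delta_{N,k_N}(\lambda+n-N),\\
 a_N(\lambda)=(2N-n-2\lambda)^{k_N}\prod_{j=0}^{N-1}\big((N-j)(2\lambda+n-N-j)\big)^{k_j+1}.
\end{gather*}
If $N<q$, the pole is simple, $a_N(\lambda)=N!(2\lambda+n-2N+1)_N$, and this is the
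definition of \cite{JO}. For the other side of the identity, we set
\begin{align*}
 L^\sharp(\lambda)&=L(\lambda)-\lambda(n+\lambda)\sigma^{-1}(\SC-1),
 \qquad A(\lambda)=\sigma L^\sharp(\lambda),\\
 \Lambda_N(\lambda)&=\big(\sigma^{-1}A(\lambda-N+1)^{k_{N-1}+1}\big)\circ\dots\circ
 \big(\sigma^{-1}A(\lambda)^{k_0+1}\big),\\
 \LL_N(\lambda)&=A(\lambda-N)^{k_N}\circ\Lambda_N(\lambda).
\end{align*}

\begin{theo}\label{T1}
Let $\sigma$ be a defining function of any type $q$, and let $N\in\N$. For every
$\psi\in C^\infty(X)$, the function $\LL_N(\lambda)\psi$ is continuous up to $M$, and
\[
 \D_N^{res}(g,\sigma;\lambda)=\iota^*\LL_N(\lambda).
\]
In particular, $\D_N^{res}$ is polynomial in $\lambda$, and for $\varphi\in C^\infty(X)$
\begin{equation}\label{cov}
 \D_N^{res}(e^{2\varphi}g,e^\varphi\sigma;\lambda)\circ e^{\lambda\varphi}
 =e^{(\lambda-N)\iota^*\varphi}\circ\D_N^{res}(g,\sigma;\lambda).
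\end{equation}
\end{theo}

Theorem \ref{full} gives the other coefficients in \eqref{pp} as well, including the
residue $\delta_{N,0}$. For smooth $\sigma$, Theorem \ref{T1} reads
\begin{equation}\label{smooth}
 \D_N^{res}(g,\sigma;\lambda)=\iota^*L^\sharp(\lambda-N+1)\circ\dots\circ L^\sharp(\lambda).
\end{equation}
This case contains \eqref{old}, and it needs only a small change in the Bernstein-Sato
argument of \cite{JO}. For the exact singular Yamabe solution we have $L^\sharp=L$,
but the factors have to be repeated. The next result shows that the corresponding
multiple poles do occur.

\begin{theo}\label{T2}
Let $\sigma$ be the exact singular Yamabe solution, $q=n+1$, and $N=kq+m$ with
$0\le m\le n$. Then $\D_N^{res}(g,\sigma;\lambda)$ is a natural conformally covariant
family of order at most $m$. If $\B_n\not\equiv0$, then for all but finitely many
$\mu$ the pole \eqref{pp} has order exactly $k+1$ for suitable $f$ and $\psi$. If
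$m=0$, then
\begin{equation}\label{top}
 \delta_{N,k}(\mu)=\frac{\big(\frac{\mu+1}{q}\big)_k\big(\frac{\mu}{q}+\frac12\big)_k}
 {\big(\frac{2\mu+1}{q}\big)_k}\,(q\B_n)^k\,\iota^*.
\end{equation}
\end{theo}

Thus the leading coefficient is locally determined by $g$ for every $N$, although
$\sigma$ is not. For $N>n$, however, its order is less than $N$. One would like to
have natural families of the full order $N$, obtained from well-chosen smooth defining
functions. For odd $n$, this is suggested by the Poincar\'e-Einstein case, where
residue families exist in all orders. We prove that it is impossible.

\begin{theo}\label{T3}
Let $n\ge2$ and $N\in\N$.
\begin{enumerate}
\item For $\sigma$ of type $\infty$, the identity \eqref{old} holds for all $\lambda$
if and only if $\SC=1+O(r^{N+1})$. For $N>n$, such $\sigma$ exists if and only if
$\B_n\equiv0$.
\item If $N>n$, there is no natural family $D(g;\lambda)$ with the transformation law
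\eqref{cov} which, for each $g$, equals $\D_N^{res}(g,\sigma;\lambda)$ for some
$\sigma$ of type $\infty$.
\end{enumerate}
\end{theo}

In (2), no equation is imposed on $\sigma$. The statement is in the spirit of the
non-existence theorems for GJMS-operators \cite{G,GH}, but it holds for both parities
of $n$. It does not exclude natural operators of high order of a different origin,
such as the tractor constructions in \cite{GP,GW2}.

Next, we turn to the scattering operator $\Sc(\mu)$ of the exact singular Yamabe
metric. Let $\Omega$ be the set of $\mu$ with $\Re\mu<n/2$ for which $\mu(n-\mu)$ is
not in the spectrum of $-\Delta_{g_+}$. It contains the half-plane $\Re\mu<0$. Set
$\mu_N=(n-N)/2$.

\begin{theo}\label{T4}
Let $\sigma$ be the exact singular Yamabe solution and $q=n+1$. Then $\Sc(\mu)$ is
meromorphic on $\Omega$, with poles only at the points $\mu_N$, $N\in\N$. Let
$\mu_N\in\Omega$ and $k=k_N$. The pole at $\mu_N$ has order at most $k+1$, and the
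coefficients of its principal part are formally self-adjoint differential operators.
Moreover, $\D_N^{res}(g,\sigma;-\mu_N)=\PO_N\iota^*$ with
\begin{equation}\label{PS}
 \PO_N=-N^{k+1}\prod_{j=1}^{N-1}\big(j(j-N)\big)^{k_j+1}
 \lim_{\mu\to\mu_N}(2\mu+N-n)^{k+1}\Sc(\mu).
\end{equation}
If $N=kq$, then
\begin{equation}\label{SB}
 \lim_{\mu\to\mu_N}(2\mu+N-n)^{k+1}\Sc(\mu)
 =\frac{\prod_{i=-k}^{k-1}(1+iq)}{4^k(k-1)!\,q^{k-1}}\,\B_n^k .
\end{equation}
\end{theo}

For $N\le n$, formula \eqref{PS} is that of \cite[Theorem 4]{JO}. The continuation in
\cite[Theorem A]{CMY} ends at $\Re\mu=-1/2$. By \eqref{SB}, the first double pole lies
on that line: $(2\mu+1)^2\Sc(\mu)\to-\frac n4\B_n$ as $\mu\to-1/2$.

In \cite[Section 12]{JO}, the authors describe residue families for equatorial
subspheres and ask for a curved theory in higher codimension. The last theorem
provides one. Its precise form is Theorem \ref{codim}.

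\begin{theo}\label{T5}
Let $M^n\subset(X^{n+c},g)$ be a closed submanifold, $c\ge2$, and let $\sigma/r$ be
smooth on $X$ and equal to $1$ on $M$. For all $N$ and $l$ with $N-l\in2\N_0$, there
is a conformally covariant residue family with values in the trace-free symmetric
$l$-tensors on the normal bundle, and it is given by a product formula. If $c\le n+1$
and $N\le n$, the singular Yamabe condition makes this family natural.
\end{theo}

The formal solutions of the singular Yamabe problem used here were studied by Kushtagi
and McKeown \cite{KM}. In higher codimension, we do not treat the non-smooth terms of
the exact solution. Tangential operators on submanifolds of any codimension were
constructed by another method in \cite{CGK}.

The paper is organized as follows. Sections \ref{notation} and \ref{yamabe} describe
the expansions we work with. Sections \ref{product}--\ref{higher} prove Theorems
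\ref{T1}--\ref{T5}, in that order. Section \ref{holo} settles the conjecture of
\cite{JO} on holographic formulas in odd dimensions.

\section{Notation and asymptotic expansions}\label{notation}

Laplacians are non-positive, $\N=\{1,2,\dots\}$, $\N_0=\N\cup\{0\}$, and $(a)_k$ is
the Pochhammer symbol. A function or operator on $M$ is \emph{natural} if, in every
boundary chart, its coefficients are given by the same smooth functions of a finite
jet of $g$. This includes the usual polynomial curvature expressions.

Near $M$, we write $g=dr^2+h_r$ and $dvol_g=\omega\,dr\,dvol_h$. We extend $r$ to a
smooth function which is positive in the interior, and we suppress cut-off functions.
We set
\[
 \vartheta=r\partial_r,\quad \tau=\sigma/r,\quad
 \alpha=\partial_r\sigma=\tau+\vartheta\tau,\quad \eta=\partial_r\log\omega .
\]
The Laplacian $\Delta_+=\sigma^2\Delta_g-(n-1)\sigma\nabla_{\grad\sigma}$ of $g_+$ and
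the function $\SC$ are then given by
\begin{align}
 \Delta_+&=(\tau\vartheta)^2-n\alpha\tau\vartheta+r\eta\tau^2\vartheta
 +r^2\big(\tau^2\Delta_{h_r}-(n-1)\tau(d\tau,d\,\cdot)_{h_r}\big),\label{Lap}\\
 \SC&=\alpha^2-\tfrac{2}{n+1}\tau\big(\vartheta\alpha+r\eta\alpha
 +r^2\Delta_{h_r}\tau+r^2\J\tau\big)+r^2|d\tau|^2_{h_r}.\label{S}
\end{align}
We abbreviate $K(\mu)=\Delta_++\mu(n-\mu)$ and
$C(w)=\sigma^w\circ\Delta_+\circ\sigma^{-w}$. The conjugation formula
\cite[Theorem 2]{JO} is the pointwise identity
\begin{equation}\label{conj}
 \sigma L(w)=w(n+w)\SC-C(w),\quad\text{that is,}\quad A(w)=w(n+w)-C(w).
\end{equation}
It follows from the Leibniz rule wherever $\sigma$ is smooth and positive.

Let $\Con$ be the space of smooth functions in the interior which remain bounded under
repeated differentiation by smooth vector fields tangent to $M$. By $O(r^a)$ we denote
an element of $r^a\Con$. Let $\A_q$ be the space of functions $\phi$ with
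\begin{equation}\label{exp}
 \phi=\sum_{j=0}^{J}r^j\phi_j(\log r)+O(r^{J+1/2})\quad\text{for all }J,
\end{equation}
where $\phi_j(t)$ is a polynomial of degree at most $k_j$ with coefficients in
$C^\infty(M)$. We write $\bar\phi_j$ for the coefficient of $t^{k_j}$ in $\phi_j$.
Since $k_i+k_j\le k_{i+j}$, the space $\A_q$ is an algebra. It is closed under
$\vartheta$, tangential derivatives and composition with smooth functions, and it does
not depend on the choice of collar. Moreover, $\A_\infty=C^\infty(X)$. In these terms,
$\sigma$ is of type $q$ if $\tau\in\A_q$ is positive and $\tau_0=1$. The following
lemma is read off from \eqref{Lap}.

\begin{lem}\label{ind}
Let $\sigma$ be of type $q$, $\nu\in\C$, and $\phi\in\A_q$ with $\phi_i=0$ for $i<j$.
Then $\chi=r^{-\nu}\Delta_+(r^\nu\phi)$ lies in $\A_q$, $\chi_i=0$ for $i<j$, and
\[
 \chi_j=(\nu+j+\partial_t)(\nu+j-n+\partial_t)\phi_j .
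\]
\end{lem}

For finite $q$, the expansions \eqref{exp} form the algebra $C^\infty(M)[[r,y]]$,
where $y=r^q\log r$ is an independent variable and $\vartheta y=qy+r^q$. Hence
$\vartheta$ preserves the ideals $(r^q)$ and $(r)$, and we can calculate modulo either
of them. Modulo $(r^q)$, we have
\begin{equation}\label{quot}
 \phi\equiv\sum_{k\ge0}\sum_{m=0}^{q-1}\bar\phi_{kq+m}\,r^my^k,
 \qquad\vartheta(r^my^k)\equiv(kq+m)r^my^k .
\end{equation}

\section{The singular Yamabe problem}\label{yamabe}

The equation $\SC=1$ has a unique solution $\sigma$ for which $g_+$ is complete. The
function $\tau=\sigma/r$ has an expansion \eqref{exp} with $\tau_0=1$ and with
polynomials $\tau_j$ of some finite degrees \cite{AM,ACF,M}. By uniqueness,
$e^\varphi\sigma$ is the solution for $e^{2\varphi}g$. Part (1) of the following result
goes back to \cite{ACF}. We include its proof since (2) uses the same recursion.

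\begin{prop}\label{SY}
Let $\sigma$ be the exact singular Yamabe solution and $q=n+1$.
\begin{enumerate}
\item $\sigma$ is of type $q$. It is smooth if $\B_n\equiv0$.
\item All coefficients $\bar\tau_j$ are natural.
\item Let $Y=\tau^qy$. Modulo $(r)$, we have $\tau\vartheta\equiv q\alpha Y\partial_Y$
and $\alpha^2\equiv1+q\B_nY$, and $\tau$ is a power series in $\B_nY$ with constant
coefficients.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{S}, the equation $\SC_j=0$ for $j\ge1$ reads
\begin{equation}\label{rec}
 \tfrac2q(j+1+\partial_t)(q-j-\partial_t)\tau_j=-\Xi_j,
\end{equation}
where $\Xi_j$ is the $j$-th coefficient of the expression \eqref{S} for the truncated
function $\sum_{i<j}r^i\tau_i$. If that function lies in $\A_q$, then
$\deg\Xi_j\le k_j$. For $j\ne q$, the operator in \eqref{rec} preserves the degree of
polynomials. For $j=q$, the truncated function is smooth and $\Xi_q=\B_n$. Hence
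\begin{equation}\label{log}
 \partial_t\tau_q=\bar\tau_q=\frac{q}{2(q+1)}\B_n .
\end{equation}
Now (1) follows by induction. By calculating modulo $(r^q)$, we see that $\bar\Xi_j$ is
a natural differential expression in $g$ and the $\bar\tau_i$ with $i<j$. So
\eqref{rec} and \eqref{log} imply (2).

Modulo $(r)$, the series $Y=y+O(y^2)$ is a formal coordinate, and
$\tau\vartheta Y\equiv q\alpha Y$. Thus $\tau\vartheta\equiv q\alpha Y\partial_Y$, and
$\SC=1$ becomes $\alpha^2-Y\partial_Y(\alpha^2)\equiv1$. Hence $\alpha^2-1$ is a
multiple of $Y$. The factor is $2(q+1)\bar\tau_q=q\B_n$. Finally,
$\alpha=\tau+\vartheta\tau$ gives $(1+qY\partial_Y)(\tau^{-1})\equiv\alpha^{-1}$, which
proves the last claim.
\end{proof}

\section{Residue families and the product formula}\label{product}

Let $\sigma$ be of type $q$, let $f\in C^\infty(M)$, and assume that
$n-2\mu\notin\N$. We look for $u=r^\mu F$ with $F\in\A_q$, $F_0=f$ and
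$K(\mu)u=O(r^\infty)$. By Lemma \ref{ind}, this amounts to
\begin{equation}\label{F}
 (j+\partial_t)(2\mu+j-n+\partial_t)F_j=-R_j,\quad j\ge1,
\end{equation}
where $R_j$ is the $j$-th coefficient of $r^{-\mu}K(\mu)\sum_{i<j}r^{\mu+i}F_i$. These
equations have unique polynomial solutions, and $\deg F_j\le k_j$. The coefficients of
$F_j$ are differential operators applied to $f$. They are rational in $\mu$, with poles
only at $\mu_1,\dots,\mu_j$. Borel's lemma yields $u$, uniquely up to $O(r^\infty)$.

For $\phi\in r^{-j}\A_q$ and $\Re z\gg0$, we set
\[
 \langle M_u(z),\phi\rangle=\int_X\sigma^zu\phi\,dvol_g .
\]
Near $M$, the integrand is $r^{z+\mu}\tau^zF\phi\,\omega\,dr\,dvol_h$. We expand it and
use
\begin{equation}\label{mellin}
 \int_0^1r^{\varepsilon-1}(\log r)^l\,dr=(-1)^ll!\,\varepsilon^{-l-1}.
\end{equation}
This gives a meromorphic continuation to $\C$. For $\phi=\psi\in C^\infty(X)$,
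integration by parts on $M$ brings the principal parts into the form \eqref{pp}. In
particular, for $k=k_N$,
\begin{equation}\label{lead}
 \int_Mf\,\delta_{N,k}(\mu)(\psi)\,dvol_h
 =(-1)^kk!\int_M\overline{(\tau^{-\mu-1-N}F\psi\,\omega)}_N\,dvol_h .
\end{equation}
The exact eigenfunctions used in \cite{JO} have $\Re\mu=n/2$, $\mu\ne n/2$, and contain
a second series $r^{n-\mu}(\cdots)$. That series does not contribute at
$z=-\mu-1-N$. So both definitions agree.

\begin{theorem}\label{full}
Let $\sigma$ be of type $q$, $N\in\N$, $k=k_N$ and $\psi\in C^\infty(X)$. Then
\begin{equation}\label{logpoly}
 \Lambda_N(w)\psi=\sum_{l=0}^kp_l(w)(\log r)^l+O(r^{1/2}),
\end{equation}
where $p_l(w)\in C^\infty(M)$ is polynomial in $w$. Set $\lambda=\mu+N-n$ and
\[
 b_N(w)=\prod_{j=0}^{N-1}\big((w-j+\mu)(w-j+n-\mu)\big)^{k_j+1}.
\]
Then $\sum_l\varepsilon^{-l-1}\delta_{N,l}(\mu)\psi$ is the principal part at
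$\varepsilon=0$ of
\[
 \frac{1}{b_N(\lambda-\varepsilon)}\sum_{l=0}^k(-1)^ll!\,
 p_l(\lambda-\varepsilon)\,\varepsilon^{-l-1}.
\]
\end{theorem}

\begin{proof}
Let $\A^{(j)}$ be the space of functions $r^{-j}\phi$, where $\phi\in\A_q$ and
$\phi_i=0$ for $i<j$. Such a function equals $\phi_j(\log r)+O(r^{1/2})$, and
$\deg\phi_j\le k_j$. By \eqref{conj} and Lemma \ref{ind}, the operator $A(w)$ preserves
$\A^{(j)}$ and acts on the leading polynomial by
\begin{equation}\label{nil}
 w(n+w)-(\partial_t-w)(\partial_t-w-n)=(n+2w)\partial_t-\partial_t^2 .
\end{equation}
This operator lowers the degree. Hence $\sigma^{-1}A(w)^{k_j+1}$ maps $\A^{(j)}$ to
$\A^{(j+1)}$ for every $w$. It follows that $\Lambda_N(w)\psi\in\A^{(N)}$, which proves
\eqref{logpoly}.

Now let $w=-z-n-1$, so that $\sigma^zdvol_g=\sigma^{-w}dvol_{g_+}$. For $\Re z\gg0$,
Green's formula has no boundary terms and gives
\[
 \langle M_u(z),C(w)\phi\rangle=\int_Xu\,\Delta_+(\sigma^{-w}\phi)\,dvol_{g_+}
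 =\int_X\sigma^z(\Delta_+u)\phi\,dvol_g .
\]
Since $K(\mu)u=O(r^\infty)$, we obtain the functional equation
\[
 \langle M_u(z),A(w)\phi\rangle\equiv(w+\mu)(w+n-\mu)\langle M_u(z),\phi\rangle
\]
modulo entire functions of $z$. We apply it $k_0+1$ times and use
$\langle M_u(z),\phi\rangle=\langle M_u(z+1),\sigma^{-1}\phi\rangle$. Then we apply it
$k_1+1$ times for $(z+1,w-1)$, and so on. The result is
\[
 b_N(w)\langle M_u(z),\psi\rangle\equiv\langle M_u(z+N),\Lambda_N(w)\psi\rangle .
\]
For $z=-\mu-1-N+\varepsilon$, we have $w=\lambda-\varepsilon$. By \eqref{logpoly}, the
integrand on the right-hand side is
\[
 r^{\varepsilon-1}\Big(f\sum_lp_l(\lambda-\varepsilon)(\log r)^l+O(r^{1/2})\Big)dr\,dvol_h .
\]
The remainder contributes a function which is holomorphic near $\varepsilon=0$.
Moreover,
\[
 b_N(\lambda)=\prod_{j=0}^{N-1}\big((N-j)(2\mu+N-j-n)\big)^{k_j+1}\ne0 .
\]
Since $f$ is arbitrary, \eqref{mellin} proves the assertion.
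\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By \eqref{logpoly} and \eqref{nil},
\[
 \LL_N(\lambda)\psi=(n+2\lambda-2N)^kk!\,p_k(\lambda)+O(r^{1/2}).
\]
By Theorem \ref{full}, $b_N(\lambda)\delta_{N,k}(\mu)\psi=(-1)^kk!\,p_k(\lambda)$. Since
$a_N(\lambda)=(2N-n-2\lambda)^kb_N(\lambda)$, the identity follows for
$n-2\mu\notin\N$. Its right-hand side is polynomial in $\lambda$, and so it extends the
left-hand side to $\C$. Finally, $g_+$ does not change when $(g,\sigma)$ is replaced by
$(e^{2\varphi}g,e^\varphi\sigma)$. By \eqref{conj}, $A(w)$ is then replaced by
$e^{w\varphi}A(w)e^{-w\varphi}$. This proves \eqref{cov}.
\end{proof}

\section{The order of the poles}\label{poles}

\begin{proof}[Proof of Theorem \ref{T2}]
By \eqref{lead}, the operator $\delta_{N,k}(\mu)$ is determined by the coefficient of
$r^my^k$ in $\tau^{-\mu-1-N}F\psi\,\omega$. This coefficient can be calculated modulo
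$(r^q)$. There, $\tau$ is natural by Proposition \ref{SY}, and the equations \eqref{F}
determine $F$ naturally from $f$. Each derivative of $\psi$ comes with a factor $r$. By
\eqref{Lap}, the same is true for each derivative of $f$. Hence $\delta_{N,k}(\mu)$ is
natural and of order at most $m$. Conformal covariance follows from \eqref{cov}.

Now take $\psi=r^m\chi$ with $\chi\in C^\infty(X)$. Then it suffices to calculate
modulo $(r)$. We write $u=\sigma^\mu G$ and $E=\mu+qY\partial_Y$. By Proposition
\ref{SY}, we have $\sigma^{-\mu}\circ\tau\vartheta\circ\sigma^\mu\equiv\alpha E$. So
\eqref{Lap} gives
\[
 \sigma^{-\mu}\circ\Delta_+\circ\sigma^\mu\equiv(\alpha E)^2-n\alpha^2E
 \equiv E(E-n)+q\B_nY\,E\big(E-\tfrac{n-1}2\big).
\]
It follows that $G\equiv f\sum_iG^{(i)}Y^i$ with
\begin{equation}\label{G}
 G^{(i)}=(-q\B_n)^i\prod_{j=0}^{i-1}
 \frac{(\mu+jq)(\mu+jq-\frac{n-1}2)}{(j+1)q\,(2\mu+1+jq)} .
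\end{equation}
In other words,
\[
 G\equiv f\cdot{}_2F_1\Big(\frac\mu q,\frac{2\mu-n+1}{2q};\frac{2\mu+1}{q};-q\B_nY\Big).
\]
We need the coefficient of $y^k$ in $\tau^{-1-N}G$. Since
$dY/Y\equiv(\alpha/\tau)\,dy/y$, a change of variable in the formal residue gives
\[
 \Res_{y=0}\Big(\tau^{-1-m}Y^{-k}G\,\frac{dy}{y}\Big)
 =\Res_{Y=0}\Big(\tau^{-m}\alpha^{-1}Y^{-k}G\,\frac{dY}{Y}\Big).
\]
So it equals the coefficient of $Y^k$ in $\tau^{-m}\alpha^{-1}G$. Euler's
transformation of the hypergeometric series yields
\[
 \alpha^{-1}G\equiv f\cdot{}_2F_1\Big(\frac{\mu+1}q,\frac\mu q+\frac12;\frac{2\mu+1}{q};-q\B_nY\Big).
\]
For $m=0$, this proves \eqref{top}.

For general $m$, Proposition \ref{SY}(3) shows that
$\delta_{N,k}(\mu)(r^m\chi)=\gamma_N(\mu)\B_n^k\,\iota^*\chi$ with a universal rational
function $\gamma_N$. It remains to see that $\gamma_N\not\equiv0$. For $k=0$, we have
$\gamma_N=1$. Let $k\ge1$. The coefficients $G^{(i)}$ with $i<k$ are regular at
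$\mu=\mu_{kq}$, whereas \eqref{G} gives
\begin{equation}\label{Gres}
 \lim_{\mu\to\mu_{kq}}(2\mu+kq-n)\,G^{(k)}
 =(-1)^{k+1}\frac{\prod_{i=-k}^{k-1}(1+iq)}{4^kk!(k-1)!\,q^{k-1}}\,\B_n^k .
\end{equation}
The constant is not zero, and $\tau^{-m}\alpha^{-1}=1+O(Y)$ does not depend on $\mu$.
Hence $\gamma_N$ has a pole at $\mu_{kq}$. The proof is complete.
\end{proof}

\section{Smooth defining functions. A non-existence theorem}\label{sharp}

\begin{proof}[Proof of Theorem \ref{T3}(1)]
The operator $L(w)$ has smooth coefficients. For $i\ge1$ and smooth $\phi$,
\begin{equation}\label{shift}
 L(w)(\sigma^i\phi)=i(n+2w-i)\sigma^{i-1}\phi+O(\sigma^i).
\end{equation}
Write $\SC=1+b\sigma^p$ with smooth $b$ and $p\ge1$. Then
$L^\sharp(w)=L(w)-w(n+w)b\sigma^{p-1}$. We insert this into \eqref{smooth} and expand
the product. Consider a term in which $\ell\ge1$ factors $L$ are replaced by multiples
of $b\sigma^{p-1}$. It changes the order of vanishing on $M$ by at least $\ell p-N$. If
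$p>N$, all these terms vanish on $M$, and \eqref{old} follows.

If $\SC-1$ is not $O(r^{N+1})$, we can choose $p\le N$ with $\iota^*b\not\equiv0$. We
apply both sides of \eqref{old} to $\sigma^{N-p}$. Only the terms with $\ell=1$
contribute to the difference. Assume that the replaced factor is $L(\lambda-j)$. If
$j>N-p$, fewer than $p-1$ factors are applied after it, and the term vanishes on $M$.
We evaluate the other terms by \eqref{shift} and find
\begin{multline*}
 \big(\D_N^{res}(\lambda)-\iota^*L_N(\lambda)\big)(\sigma^{N-p})
 =-\iota^*b\sum_{j=0}^{N-p}(\lambda-j)(\lambda-j+n)\\
 \times\prod_{0\le i<j}(N-p-i)(2\lambda+n-N+p-i)\prod_{j<i<N}(N-i)(2\lambda+n-N-i).
\end{multline*}
Each summand is a polynomial in $\lambda$ of degree $N+1$ with positive leading
coefficient. So the sum is not zero, and \eqref{old} fails.

For $N>n$, the condition $\SC=1+O(r^{N+1})$ implies $\B_n\equiv0$. Conversely, if
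$\B_n\equiv0$, the exact solution is smooth by Proposition \ref{SY}.
\end{proof}

The singular Yamabe equation determines a natural conformally covariant defining
function modulo $O(r^{n+2})$. We now show that no construction can do better.

\begin{theorem}\label{nonex}
Let $n\ge2$. There are no natural functions $\tau_1(g),\dots,\tau_{n+1}(g)$ on $M$ for
which $\sigma(g)=r(1+\sum_j\tau_j(g)r^j)$ satisfies
\[
 \sigma(e^{2\varphi}g)=e^\varphi\sigma(g)+O(r^{n+3})\quad\text{for all $g$ and $\varphi$.}
\]
\end{theorem}

\begin{proof}
Assume that such functions exist. They are local, so we may work on the half-space
$\{(x,r):x\in\R^n,\ r\ge0\}$ with the metric $g_0=h_0+dr^2$, $h_0=\sum dx_i^2$. In this
proof, $r$ is the fixed coordinate, and functions are taken modulo $O(r^{n+3})$.
Covariance under translations and dilations implies $\sigma(g_0)=r$. For a symmetric
$2$-tensor $\kappa$, let $\dot\sigma(\kappa)=(d/ds)|_0\,\sigma(g_0+s\kappa)$. This is a
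linear differential operator. Conformal covariance and naturality give
\begin{equation}\label{gauge}
 \dot\sigma(2\varphi g_0)=\varphi r,\qquad\dot\sigma(\Lie_Vg_0)=V(r)
\end{equation}
for all functions $\varphi$ and all vector fields $V$ tangent to the boundary. If a
local diffeomorphism $\Psi$ of the half-space satisfies $\Psi^*g_0=e^{2\varphi}g_0$,
then $\dot\sigma(e^{-2\varphi}\Psi^*\kappa)=e^{-\varphi}\Psi^*\dot\sigma(\kappa)$. Hence
\begin{equation}\label{equiv}
 \dot\sigma\big((\Lie_Z-2\varphi)\kappa\big)=(Z-\varphi)\dot\sigma(\kappa)
\end{equation}
if $Z$ is tangent to the boundary and $\Lie_Zg_0=2\varphi g_0$. In particular,
$\dot\sigma$ commutes with translations and rotations in $x$.

Products of $1$-forms will denote symmetric products. Let
\[
 \theta=\sum x_i\,dx_i,\qquad T=\theta^2-\tfrac1n|x|^2h_0,\qquad\kappa=r^{n-1}T .
\]
Then $\partial_iT=2\theta\,dx_i-\frac2nx_ih_0$ and $\sum\partial_i^2T=0$. Moreover, $T$
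is invariant under rotations. So each Taylor coefficient in $r$ of $\dot\sigma(\kappa)$
is a smooth radial harmonic function on $\R^n$, and hence constant. It follows that
\begin{equation}\label{zero}
 \dot\sigma(\partial_i\kappa)=0,\quad i=1,\dots,n .
\end{equation}

The vector fields $Z_i=2x_i(\sum_jx_j\partial_j+r\partial_r)-(|x|^2+r^2)\partial_i$ are
tangent to the boundary and satisfy $\Lie_{Z_i}g_0=4x_ig_0$. We have
\begin{gather*}
 Z_i(r)=2x_ir,\qquad\sum_iZ_i(x_i)=(2-n)|x|^2-nr^2,\\
 \Lie_{Z_i}\theta=d\big(x_i(|x|^2-r^2)\big),\qquad\Lie_{Z_i}h_0=4x_ih_0-4r\,dx_i\,dr .
\end{gather*}
These formulas give
\begin{align*}
 \sum_i\Lie_{Z_i}(\theta\,dx_i)&=(6-2n)\theta^2+(|x|^2-r^2)h_0-2(n+1)r\,\theta\,dr,\\
 \sum_i\Lie_{Z_i}(x_ih_0)&=\big((6-n)|x|^2-nr^2\big)h_0-4r\,\theta\,dr,
\end{align*}
and therefore
\[
 \sum_i\Lie_{Z_i}\partial_iT=(12-4n)T-\frac{4(n-1)(n+2)}{n}\,r\,\theta\,dr .
\]
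On the other hand, $\sum_i(Z_i(r^{n-1})-4x_ir^{n-1})\partial_iT=(4n-12)\kappa$. Thus the
multiples of $\kappa$ cancel, and
\[
 \sum_i(\Lie_{Z_i}-4x_i)\partial_i\kappa=-\frac{4(n-1)(n+2)}{n}\,r^n\theta\,dr .
\]
By \eqref{equiv} and \eqref{zero}, we conclude that $\dot\sigma(r^n\theta\,dr)=0$.

Finally, the vector field $V=r^{n+1}\sum x_i\partial_i+\frac1{n+2}r^{n+2}\partial_r$
satisfies
\[
 \Lie_Vg_0=2r^{n+1}g_0+2(n+1)r^n\theta\,dr .
\]
We apply $\dot\sigma$ and use \eqref{gauge}. This gives $\frac1{n+2}r^{n+2}=r^{n+2}$
modulo $O(r^{n+3})$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(2)]
We first show that $\D_N^{res}(g,\sigma;\lambda)$ determines $\tau_1,\dots,\tau_N$. Let
$1\le p\le N$. By \eqref{Lap}, $\tau_p$ enters $R_p$ only through the term
$\mu(2\mu-2n-(n-1)p)\tau_pf$. Hence \eqref{F} and \eqref{lead} give
\[
 \delta_{N,0}(\mu)(r^{N-p})
 =-\Big(\mu+1+N+\frac{\mu(2\mu-2n-(n-1)p)}{p(2\mu+p-n)}\Big)\tau_p+\cdots,
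\]
where the dots denote a natural differential expression in $g$ and
$\tau_1,\dots,\tau_{p-1}$. We fix a large real $\mu$. Then $a_N(\mu+N-n)$ and all these
coefficients of $\tau_p$ are non-zero, and we can solve successively for
$\tau_1,\dots,\tau_N$.

Now assume that $D(g;\lambda)=\D_N^{res}(g,\sigma(g);\lambda)$ is natural and
conformally covariant. By the above, $\tau_1(g),\dots,\tau_N(g)$ are natural. By
\eqref{cov}, the functions $\sigma(e^{2\varphi}g)$ and $e^\varphi\sigma(g)$ define the
same residue family for the metric $e^{2\varphi}g$. So they agree modulo $O(r^{N+2})$.
For $N>n$, this contradicts Theorem \ref{nonex}.
\end{proof}

\section{Extrinsic conformal Laplacians and the scattering operator}\label{scatt}

In this section, $\sigma$ is the exact singular Yamabe solution and $q=n+1$. Since
$r^2g_+$ need not be smooth, we first prove the mapping property of the resolvent which
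we need. After that, we follow the method of \cite{GZ}. The metric $g_+$ has bounded
geometry. So $K(\mu):H^2\to L^2$ is an isomorphism for $\mu\in\Omega$, where the spaces
are defined by $g_+$. Note that $r^a\Con\subset L^2$ for $a>n/2$.

\begin{lem}\label{res}
Let $\phi(\mu)\in r^a\Con$ be holomorphic near a point of $\Omega$ at which
$a>n-\Re\mu$. Then, near that point and for some $\gamma>0$,
\[
 K(\mu)^{-1}\phi(\mu)=r^{n-\mu}\big(\beta(\mu)+O(r^\gamma)\big)
\]
with a holomorphic family $\beta(\mu)\in C^\infty(M)$.
\end{lem}

\begin{proof}
Let $v=K(\mu)^{-1}\phi$. Let $V_1,\dots,V_l$ be smooth vector fields tangent to $M$, and
let $\Psi_s$, $s\in\R^l$, be the composition of their flows. The operator
$K_s=\Psi_s^*K(\mu)(\Psi_s^*)^{-1}$ is a quadratic polynomial in the vector fields
$r\partial_r$, $r\partial_{x_i}$, with coefficients in $\Con$ which depend smoothly on
$s$. So it is a smooth family of isomorphisms $H^2\to L^2$. Hence
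$\Psi_s^*v=K_s^{-1}\Psi_s^*\phi$ is smooth in $s$ and holomorphic in $\mu$, with values
in $L^2$. Differentiation at $s=0$ shows that $V_1\cdots V_lv\in L^2$. By the Sobolev
embedding on the cylinder with coordinates $(\log r,x)$, it follows that
$v\in r^{n/2}\Con$, holomorphically in $\mu$.

By \eqref{Lap}, the operator $\Delta_+-\vartheta(\vartheta-n)$ maps $r^b\Con$ to
$r^{b+1}\Con$. Assume that $v\in r^b\Con$ with $b\ge n/2$, and let
$b<b'\le\min(a,b+1)$. Then $v_1=(\vartheta-n+\mu)v$ satisfies
$(\vartheta-\mu)v_1\in r^{b'}\Con$. Since $\Re\mu<n/2$, the function $r^{-\mu}v_1$ tends
to $0$ at $M$. Integration from $r=0$ gives $v_1\in r^{b'}\Con$. Next, we integrate
$\vartheta(r^{\mu-n}v)=r^{\mu-n}v_1$ from a fixed $r_0>0$. If $b'<n-\Re\mu$, we obtain
$v\in r^{b'}\Con$. After finitely many steps, we can take $b'>n-\Re\mu$. Then the
integral converges at $r=0$ and gives the stated form. Each step preserves holomorphy.
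\end{proof}

Let $\mu\in\Omega$ with $n-2\mu\notin\N$, and let $u=r^\mu F$ be as in Section
\ref{product}. Then $u_f=u-K(\mu)^{-1}K(\mu)u$ is the unique solution of $K(\mu)u_f=0$
with $u_f-u\in L^2$. The scattering operator is defined by
\[
 u_f=r^\mu F+r^{n-\mu}\big(\Sc(\mu)f+O(r^\gamma)\big).
\]
In the convention of \cite{GZ,CMY}, it is $S(n-\mu)$.

\begin{proof}[Proof of Theorem \ref{T4}]
We may replace $u$ by a sufficiently long partial sum of its expansion without changing
$u_f$. Hence $\Sc(\mu)$ is holomorphic on $\Omega$ away from the points $\mu_N$, by
Lemma \ref{res}.

Let $\mu$ be close to $\mu_N\in\Omega$, and set $\zeta=2\mu+N-n$. The polynomials
$F_0,\dots,F_{N-1}$ and $R_N$ are holomorphic at $\mu_N$. By \eqref{F}, so is
\[
 H=(\zeta+\partial_t)F_N=-(N+\partial_t)^{-1}R_N .
\]
It has degree at most $k$, and its coefficient of $t^k$ is
$\bar H=\zeta\bar F_N=-\bar R_N/N$. Moreover,
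\[
 F_N(0)=\sum_{i=0}^k(-1)^i\zeta^{-i-1}H^{(i)}(0),\qquad
 F_N(t)-e^{-\zeta t}F_N(0)=\int_0^te^{\zeta(s-t)}H(s)\,ds .
\]
Since $r^{n-\mu}=r^{\mu+N-\zeta}$, the second formula shows that
\[
 \Phi(\mu)=\sum_{j=0}^Nr^{\mu+j}F_j(\log r)-r^{n-\mu}F_N(0)
\]
is holomorphic at $\mu_N$. Let $a=n-\mu_N+1/4$. On a small punctured disc around
$\mu_N$, the family $K(\mu)\Phi(\mu)$ is holomorphic with values in $r^a\Con$, by Lemma
\ref{ind}. By Cauchy's formula, this remains true on the full disc. Since
$u_f=\Phi-K(\mu)^{-1}K(\mu)\Phi$, Lemma \ref{res} shows that $\Sc(\mu)f+F_N(0)$ is
holomorphic at $\mu_N$. Thus the pole has order at most $k+1$, its principal part
consists of differential operators, and
\begin{equation}\label{lim}
 \lim_{\mu\to\mu_N}\zeta^{k+1}\Sc(\mu)f=(-1)^{k+1}k!\,\bar H|_{\mu=\mu_N}.
\end{equation}
If $N=kq$, then $\bar F_N$ is the coefficient of $y^k$ in $\tau^\mu G$. It differs from
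$G^{(k)}f$ by terms which are regular at $\mu_N$. So \eqref{Gres} and \eqref{lim} prove
\eqref{SB}.

Next, let $\mu\in\Omega$ be real with $n-2\mu\notin\N$. Green's formula gives
\[
 \int_{r=s}r^{-n}\tau^{1-n}\omega\,(u_f\vartheta u_{f'}-u_{f'}\vartheta u_f)\,dvol_h=0
\]
for small $s>0$. The products of the two formal series contribute terms
$s^{2\mu-n+j}(\log s)^l$ with non-zero exponents. Hence the constant term as $s\to0$ is
\[
 (n-2\mu)\int_M\big(f\,\Sc(\mu)f'-f'\,\Sc(\mu)f\big)\,dvol_h,
\]
and it vanishes. So $\Sc(\mu)$ is real and symmetric, and the same holds for its Laurent
coefficients at $\mu_N$.

It remains to prove \eqref{PS}. Let $K=K(\mu_N)$. By \eqref{conj},
\[
 \LL_N(-\mu_N)=\sigma^{-\mu_N-N}\circ\Pi(K)(-K)^{k+1}\circ\sigma^{\mu_N},\qquad
 \Pi(K)=\prod_{j=1}^{N-1}\big(j(j-N)-K\big)^{k_j+1}.
\]
On a leading term $r^{\mu_N+j}\phi_j$, the operator $K$ acts by
$(j+\partial_t)(j-N+\partial_t)$. Let $\psi\in\A_q$ with $\psi_0=0$. Then the factors of
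$\Pi(K)$ successively remove the terms with $j=1,\dots,N-1$ from $\sigma^{\mu_N}\psi$,
and $K^{k+1}$ removes the term with $j=N$. So $\iota^*\LL_N(-\mu_N)=\PO_N\iota^*$ on
$\A_q$ for some operator $\PO_N$. To calculate $\PO_Nf$, we choose $\psi$ with
$\sigma^{\mu_N}\psi=\sum_{j<N}r^{\mu_N+j}F_j$. Then $K(\sigma^{\mu_N}\psi)$ has the
leading term $r^{\mu_N+N}R_N$, and
\[
 \PO_Nf=(-1)^{k+1}N^kk!\,\Pi(0)\bar R_N .
\]
Since $\bar R_N=-N\bar H$, Theorem \ref{T1} and \eqref{lim} complete the proof.
\end{proof}

\section{Residue families in higher codimension}\label{higher}

Let $M^n$ be a closed submanifold of codimension $c\ge2$ in $(X^d,g)$, $d=n+c$. We work
in a tubular neighborhood, which we identify with a part of the normal bundle by the
exponential map. The function $r^2$ and the vector field $\vartheta=\grad(r^2/2)$ are
smooth. Let $\I^j$ be the space of smooth functions which vanish to order $j$ on $M$. Let
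$\Ha_l\subset S^lN^*M$ be the bundle of harmonic homogeneous polynomials of degree $l$ on
the normal spaces. We pair such polynomials by integration over the unit spheres. A pair
$(j,l)\in\N_0^2$ is \emph{admissible} if $j-l\in2\N_0$. Then
\[
 \I^j/\I^{j+1}=\bigoplus_{(j,l)\text{ admissible}}r^{j-l}\,\Gamma(\Ha_l),
\]
and we let $\pi_{j,l}:\I^j\to\Gamma(\Ha_l)$ be the projections.

Let $\sigma=r\tau$, where $\tau$ is smooth, positive and equal to $1$ on $M$. We define
$\Delta_+$ and $C(w)$ as before, and $\SC$ and $L(w)$ with $d$ in place of $n+1$. Then
\begin{align}
 \Delta_+&=\tau^2\big(r^2\Delta_g-(d-2)\vartheta\big)-(d-2)r^2\tau\nabla_{\grad\tau},\notag\\
 r^{-\nu}\circ r^2\Delta_g\circ r^\nu&=r^2\Delta_g+2\nu\vartheta+\nu(\nu-2+\dv\vartheta).\label{rconj}
\end{align}
Hence $C(w)$ has smooth coefficients and preserves each $\I^j$. On $\I^j/\I^{j+1}$, the
operator $r^2\Delta_g$ acts as $r^2$ times the Euclidean Laplacian of the normal spaces.
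So \eqref{rconj} acts on the summand $(j,l)$ by $(j+\nu)(j+\nu+c-2)-l(l+c-2)$, and $C(w)$
acts there by
\begin{equation}\label{e}
 e_{j,l}(w)=(w-j)(w-j+n)-l(l+c-2).
\end{equation}

Let $f\in\Gamma(\Ha_l)$, $\mu\notin\mathbb Q$ and $e=\mu(\mu-n)-l(l+c-2)$. Then
$e_{l,l}(l-\mu)=e$. For $j>l$, the difference $e_{j,i}(l-\mu)-e$ lies in
$2(j-l)\mu+\mathbb Z$, and so it is not zero. Hence there is $F\in\I^l$, unique up to
$O(r^\infty)$, such that $F\equiv f$ modulo $\I^{l+1}$ and $u=\sigma^{\mu-l}F$ satisfies
$(\Delta_+-e)u=O(r^\infty)$. Polar coordinates show that $\int_X\sigma^zu\psi\,dvol_g$ is
meromorphic with simple poles. We define $\delta_N^l(\mu):C^\infty(X)\to\Gamma(\Ha_l)$ by
\[
 \Res_{z=-\mu-c-N}\int_X\sigma^zu\psi\,dvol_g=\int_M\big(f,\delta_N^l(\mu)\psi\big)\,dvol_h .
\]
For admissible $(N,l)$, the residue family is
\[
 \D_{N,l}^{res}(g,\sigma;\lambda)
 =\prod_{(j,i)}\big(e_{j,i}(\lambda)-e_{N,l}(\lambda)\big)\;\delta_N^l(\lambda+n-N).
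\]
Here and below, the product runs over all admissible pairs $(j,i)$ with $j<N$.

\begin{theorem}\label{codim}
For every admissible pair $(N,l)$,
\begin{equation}\label{prod}
 \D_{N,l}^{res}(g,\sigma;\lambda)=\pi_{N,l}\circ\prod_{(j,i)}
 \big(\sigma L(\lambda)+e_{j,i}(\lambda)-\lambda(\lambda+d-1)\SC\big).
\end{equation}
This is a non-zero polynomial family, and
\[
 \D_{N,l}^{res}(e^{2\varphi}g,e^\varphi\sigma;\lambda)\circ e^{\lambda\varphi}
 =e^{(\lambda-N+l)\iota^*\varphi}\circ\D_{N,l}^{res}(g,\sigma;\lambda).
\]
Assume in addition that
\begin{equation}\label{NR}
 j(j-n)-i(i+c-2)\ne n+2-c\quad\text{for all admissible $(j,i)$ with $1\le j\le N$.}
\end{equation}
Then the singular Yamabe condition $\SC\equiv(n+2-c)/d$ modulo $\I^{N+1}$ has solutions.
They all define the same family, and this family is natural in $g$ and the embedding.
\end{theorem}

Condition \eqref{NR} holds if $c\le n+1$ and $N\le n$, since then its left-hand side is
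non-positive and its right-hand side is positive. This proves Theorem \ref{T5}. The
condition can also hold for all $N$. For $n=c=3$, equality means
$(2j-3)^2-(2i+1)^2=16$, and the only solution $(j,i)=(4,1)$ is not admissible. So
submanifolds $M^3\subset X^6$ carry natural residue families of all orders, in contrast
to Theorem \ref{T3}.

The use of shifted copies of one operator to move down a filtration is familiar from the
theory of curved Casimir operators \cite{CS}.

\begin{proof}
By the conjugation formula in dimension $d$, the factors in \eqref{prod} equal
$e_{j,i}(\lambda)-C(\lambda)$. By \eqref{e}, their product $P$ maps $C^\infty(X)$ into
$\I^N$. Let $\mu=\lambda+n-N$, so that $e=e_{N,l}(\lambda)$. As in Section
\ref{product}, Green's formula gives
\[
 \int_X\sigma^zu\,C(-z-d)\psi\,dvol_g\equiv e\int_X\sigma^zu\psi\,dvol_g
\]
modulo entire functions. We take residues at $z=-\mu-c-N$ and obtain
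$\delta_N^l(\mu)\circ C(\lambda)=e_{N,l}(\lambda)\delta_N^l(\mu)$. Hence
$\delta_N^l(\mu)\circ P=\D_{N,l}^{res}(\lambda)$. On $\I^N$, polar coordinates and the
orthogonality of spherical harmonics give $\delta_N^l(\mu)=\pi_{N,l}$. This proves
\eqref{prod}. It also shows that the family is not zero, since each factor
$e_{j,i}(\lambda)-e_{N,l}(\lambda)$ is a polynomial of degree one.

Let $\hat r$ be the distance to $M$ for $e^{2\varphi}g$. We check that $\hat r/r$ is
smooth (compare \cite{KM}). Consider the equation
\[
 |d(r\chi)|^2=\chi^2+2\chi\vartheta\chi+r^2|d\chi|^2=e^{2\varphi},
 \qquad\iota^*\chi=e^{\iota^*\varphi}.
\]
Adding $\phi\in\I^j$, $j\ge1$, to $\chi$ changes its left-hand side by
$2(j+1)e^\varphi\phi$ modulo $\I^{j+1}$. So there is a smooth solution $\chi$ to infinite
order. Both $R=r^2\chi^2$ and $R=\hat r^2$ solve $|dR|^2=4e^{2\varphi}R$ to infinite
order, and they agree modulo $\I^3$. If their difference $\phi$ lies in $\I^j$, $j\ge3$,
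the two equations give $(j-1)\phi\in\I^{j+1}$. Hence $\phi=O(r^\infty)$, and $\hat r/r$
is smooth and equals $e^\varphi$ on $M$. So $e^\varphi\sigma$ is an allowed function for
$e^{2\varphi}g$. Under this change, $C(\lambda)$ becomes
$e^{\lambda\varphi}C(\lambda)e^{-\lambda\varphi}$, and $\pi_{N,l}$ becomes
$e^{-(N-l)\iota^*\varphi}\pi_{N,l}$. This proves the transformation law.

Finally, by \eqref{rconj} with $\nu=1$, the function
\[
 \SC=\tau^2+2\tau\vartheta\tau+r^2|d\tau|^2
 -\tfrac2d\,\tau\big(r\Delta_g(r\tau)+r^2\J\tau\big)
\]
is smooth and equals $(n+2-c)/d$ on $M$. If we add to $\tau$ an element $\phi$ of the
summand $(j,i)$ with $j\ge1$, then $\SC$ changes by
\[
 -\tfrac2d\big(j(j-n)-i(i+c-2)-(n+2-c)\big)\phi\quad\text{modulo }\I^{j+1}.
\]
Under \eqref{NR}, the Yamabe condition therefore determines $\tau$ modulo $\I^{N+1}$,
uniquely and naturally. A change of $\tau$ by an element of $\I^{N+1}$ changes
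$C(\lambda)$ by an operator with values in $\I^{N+1}$. This does not affect \eqref{prod}.
\end{proof}

\section{Holographic formulas in odd dimensions}\label{holo}

We return to codimension one. The holographic formulas for the extrinsic $Q$-curvatures
$\QC_N$, $N\le n$, are stated in \cite{JO} for even $n$. For odd $n$, one denominator in
them can vanish, and their extension is \cite[Conjecture 11.4]{JO}. We point out that the
identities in that paper already decide the question.

Let $\sigma$ be smooth with $\SC=1+O(r^{n+1})$. We use the adapted coordinates $(s,x)$ of
\cite{JO}, in which $\sigma=s$ and $dvol_g=v\,ds\,dvol_h$. Subscripts now denote Taylor
coefficients in $s$, and $\sum_js^{\mu+j}\T_j(\mu)f$ is the expansion of $u$. The first
step of the proofs in \cite[Section 11]{JO} does not use the parity of $n$. It gives
\begin{equation}\label{Q}
 \QC_N=(-1)^N(N-1)!^2\sum_{j=0}^{N-1}\T^*_{N-1-j}(\mu_N)(E_j),\qquad
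 E_j=(N-1)(v\rho)_j-(v\J)_{j-1}.
\end{equation}

\begin{prop}
For all $n\ge2$ and $0\le j<N\le n$,
\begin{equation}\label{Ej}
 (2j+1-n)E_j=(N-1)(j+1)v_{j+1}+(N+n-2-2j)(v\J)_{j-1}.
\end{equation}
For odd $n$, the conjectured identity $\frac{n+1}2v_{(n+1)/2}+(v\J)_{(n-3)/2}=0$ holds.
\end{prop}

\begin{proof}
In adapted coordinates, $v\Delta_gs=\partial_s(v|ds|_g^2)$. We insert
$\Delta_gs=-(n+1)\rho-s\J$ and $|ds|_g^2=1-2s\rho+O(s^{n+1})$. For $j\le n-1$, the
coefficient of $s^j$ gives
\[
 (2j+1-n)(v\rho)_j=(j+1)v_{j+1}+(v\J)_{j-1}.
\]
This implies \eqref{Ej}. For $j=(n-1)/2$, it is the second assertion.
\end{proof}

The holographic formulas of \cite{JO} are obtained by inserting \eqref{Ej} into
\eqref{Q}. So they hold for odd $n$ if the indeterminate quotient is read as
$E_{(n-1)/2}$. That term cannot simply be omitted. For the unit ball with $n=3$ and $N=2$,
we have $v=1-2s$, $\rho=1$ and $\J=0$, and the term contributes $E_1=-2$.

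\end{document}
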